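\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,geometry,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{remarks}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\OO}{\mathscr O}
\newcommand{\DD}{\mathscr D}
\newcommand{\V}{\mathbf V}
\newcommand{\W}{\mathbf W}
\newcommand{\F}{\mathbf F}
\newcommand{\U}{\mathbf U}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Uniform ergodicity of killed Feynman-Kac semigroups]{Uniform ergodicity of killed Feynman-Kac semigroups with singular Schr\"odinger potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the long time behavior of killed Feynman-Kac semigroups with singular Schr\"odinger potentials. For four models from statistical physics, Guillin, Lu, Nectoux and Wu proved exponential convergence to a quasi-stationary distribution, with a prefactor that depends on the initial law. We remove this dependence, under explicit conditions, for the kinetic Langevin process and for interacting L\'evy particles. The kinetic result holds in every dimension and in relative error. It allows measurable forces, merely continuous boundaries, and point singularities of any strength. When $d\ge2$ and the potential grows like $|x|^\alpha$, the convergence is uniform if and only if $\alpha>2$. We also show that the non-uniform results for the four models need neither the continuity of the potential nor its blow-up on the singular set.
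\end{abstract}

\maketitle
\noindent{\it AMS 2020 Subject classifications.} 47D08, 60J60, 60G51, 37A30.\\
{\it Key words.} Feynman-Kac, singular potentials, quasi-stationary distributions, kinetic Langevin, L\'evy processes, intrinsic ultracontractivity.

\section{Setting and results}

\subsection{Feynman-Kac semigroups and models}

\subsubsection{Setting and purpose of this work}
Let $(X_t,t\ge0)$ be a c\`adl\`ag strong Markov process, let $\sigma$ be its exit time from a nonempty open set $\DD\subset\R^k$, and let $\V$ be a potential on $\DD$. The killed Feynman-Kac semigroup and its renormalization are
$$Q_tf(y)=\E_y\Big[f(X_t)\,e^{-\int_0^t\V(X_s)ds}\,\one_{t<\sigma}\Big],\qquad \nu P_t(A)=\frac{\nu Q_t(A)}{\nu Q_t(\DD)}.$$
A probability measure $\rho$ is a quasi-stationary distribution (q.s.d.) if $\rho P_t=\rho$ for all $t$. Guillin, Lu, Nectoux and Wu \cite[Theorems 1--4]{GLNW} treat elliptic diffusions, L\'evy processes, the kinetic Langevin process and interacting L\'evy particles. In each case they prove
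\begin{equation}\label{eq.old}
\sup_A|\nu P_t(A)-\rho(A)|\le Ce^{-mt}\,\frac{\nu(w)}{\nu(\varphi)},
\end{equation}
where $w\ge1$ is a weight and $\varphi$ is the principal eigenfunction. Typically, $\varphi$ is not bounded away from $0$ near the boundary, near the singularities, or at infinity. Then \eqref{eq.old} gives no time after which $\nu P_t$ is close to $\rho$ for every $\nu$.

Our main purpose is to remove the factor $\nu(w)/\nu(\varphi)$. For the kinetic Langevin process this was known, as far as we are aware, only on a bounded interval and without potential \cite{Ramil,Tough}.

The rest of this subsection introduces the potentials and the models. The results are stated in Section \ref{sec.MR}, illustrated in Section \ref{sec.ex}, and compared with the literature in Section \ref{sec.RR}. Section \ref{sec.proof} contains the proofs.

\subsubsection{Singular Schr\"odinger potentials}
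A potential on an open set is \emph{admissible} if it is Borel, bounded below, and bounded on compact subsets. Its behavior at the boundary is otherwise arbitrary. Adding a constant to $\V$ does not change $P_t$, so we always assume
$$\V\ge1.$$

\subsubsection{Notation}
The space $b\mathcal B_w(\DD)$ consists of the Borel functions with $\|f\|_w=\sup|f/w|<\infty$, and $\mathcal P(\DD)$ is the set of probability measures on $\DD$. For a functional or an event $G$ we write
$$\QQ^t_y[G]=\E_y\big[G\,e^{-\int_0^t\V(X_s)ds}\one_{t<\sigma}\big].$$
The semigroup is \emph{irreducible} if $Q_t(y,O)>0$ for all $t>0$, $y\in\DD$ and nonempty open $O\subset\DD$. The positive constants $c,C$ may change from line to line. They never depend on the starting point or on the large parameters $N,M$.

\subsubsection{First model: the kinetic Langevin process}\mbox{}

\noindent\textbf{Model 1.} Let $\OO\subset\R^d$, $d\ge1$, be a domain (nonempty, open and connected), and let $\DD=\OO\times\R^d$. Let $\V=\V(x)$ be admissible on $\OO$, let $\F:\OO\to\R^d$ be Borel and locally bounded, and let $\gamma\in\R$. The process $X_t=(x_t,v_t)$ solves
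\begin{equation}\label{eq.kL}
dx_t=v_t\,dt,\qquad dv_t=\F(x_t)\,dt-\gamma v_t\,dt+dB_t,\qquad X_0=y=(x,v),
\end{equation}
up to the time $\sigma$ at which it has left every compact subset of $\DD$. Let $\PP^0_y$ be the Gaussian law obtained for $\F=0$ on $\R^{2d}$. By Girsanov's theorem and localization, \eqref{eq.kL} has a unique weak solution up to $\sigma$, and it is strong Markov. For bounded stopping times $S$,
\begin{equation}\label{eq.Gir}
d\PP_y=Z_S\,d\PP^0_y\ \text{ on }\mathcal F_S\cap\{S<\sigma\},\qquad Z_S=e^{\int_0^S\F(x_s)\cdot dB_s-\frac12\int_0^S|\F(x_s)|^2ds}.
\end{equation}
We use two conditions on the force.
\begin{enumerate}
\item[]\textbf{[F1]} For each $R$ there is $C_R$ such that $|\F|^2\le C_R\V$ on $\OO\cap B(0,R)$.
\item[]\textbf{[F2]} There is $C_\F$ such that $|\F|^2\le C_\F\V$ on $\OO$.
\end{enumerate}
Every force that is locally bounded on $\R^d$ satisfies \textbf{[F1]}. For uniform convergence we also use two geometric conditions.
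\begin{enumerate}
\item[]\textbf{[G1]} Either $\OO$ is bounded, or $\R^d\setminus\OO$ is bounded and, for some $\alpha>0$, $c|x|^\alpha\le\V(x)\le C|x|^\alpha$ for large $|x|$.
\item[]\textbf{[G2]} For each $z\in\partial\OO$ there are $r\in(0,1]$ and $C$ such that one of the following holds.
\begin{enumerate}
\item[(i)] There is a unit vector $e$ such that $x+se\in\OO$ for all $x\in\overline\OO\cap B(z,r)$ and $0<s\le r$. Moreover $\V(x+se)\le C\V(x)$ if in addition $x\in\OO$.
\item[(ii)] $B(z,r)\setminus\{z\}\subset\OO$, and $\V(x')\le C\V(x)$ whenever $0<|x-z|\le|x'-z|<r$.
\end{enumerate}
\end{enumerate}
Case (i) describes a piece of continuous boundary, and case (ii) an isolated singularity.

\subsubsection{Second model: interacting L\'evy particles}\mbox{}

\noindent\textbf{Model 2.} Let $X$ consist of $n\ge1$ independent copies of a L\'evy process $L$ in $\R^d$, $d\ge1$. Let $\OO\subset\R^d$ be any nonempty open set, and let
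$$\DD=\{\mathsf x\in\OO^n:\ x_i\ne x_j\text{ for }i\ne j\}.$$
The potential is $\U(\mathsf x)=\sum_i\V(x_i)+\sum_{i<j}\mathbf v(x_i-x_j)$. Here $\V$ is admissible on $\OO$, and $\mathbf v:\R^d\setminus\{0\}\to\R$ is Borel, bounded below, and bounded outside each neighborhood of $0$. We normalize so that $\mathbf v\ge0$.
\begin{enumerate}
\item[]\textbf{[J1]} $L_t$ has a density for all $t>0$, and the L\'evy measure of $L$ dominates $j(z)dz$, where $j(z)=c(1+|z|)^{-q}$ for some $q>d$.
\item[]\textbf{[J2]} For some $\epsilon>0$, $\V(x)\ge c(\log|x|)^{1+\epsilon}$ for all large $x\in\OO$.
\end{enumerate}
Rotationally invariant stable jump processes satisfy \textbf{[J1]}, and so does their sum with any independent L\'evy process.

\subsection{Main results}\label{sec.MR}

\subsubsection{Some definitions}
The first notion is that of \cite[Definition 2]{GLNW}.

\begin{defn}\label{de.1}
Let $w:\DD\to[1,\infty)$ be continuous. The semigroup is $w$ \emph{compact-ergodic} if the following hold.
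\begin{enumerate}
\item[\textbf{1.}] For $t>0$, $Q_t$ is compact on $b\mathcal B_w(\DD)$, with spectral radius $e^{-\lambda t}$, where $\lambda\ge\inf\V$.
\item[\textbf{2.}] Exactly one q.s.d.\ $\rho$ integrates $w$. It has full support and $\rho Q_t=e^{-\lambda t}\rho$. Exactly one continuous $\varphi\in b\mathcal B_w(\DD)$ satisfies $Q_t\varphi=e^{-\lambda t}\varphi$ and $\rho(\varphi)=1$, and $\varphi>0$.
\item[\textbf{3.}] For some $C,m>0$, \eqref{eq.old} holds for all $t>0$ and all $\nu\in\mathcal P(\DD)$ with $\nu(w)<\infty$.
\end{enumerate}
We omit $w$ when $w=\one$.
\end{defn}

\begin{defn}
The semigroup is \emph{uniformly ergodic} if it is compact-ergodic and, for some $C,m>0$,
$$\sup_{\nu\in\mathcal P(\DD)}\sup_A|\nu P_t(A)-\rho(A)|\le Ce^{-mt},\qquad t\ge0.$$
\end{defn}

\subsubsection{Main results for the first model}
The first result needs no geometric condition.

\begin{thm}\label{th.1}
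In Model 1, assume {\rm\textbf{[F1]}} and, if $\OO$ is unbounded, that $\V(x)\to\infty$ as $|x|\to\infty$. Then the semigroup is compact-ergodic. In particular, the q.s.d.\ is unique in all of $\mathcal P(\DD)$.
\end{thm}

For such potentials, \cite[Theorem 3]{GLNW} requires $\gamma>0$ and a superlinearly confining gradient field. It gives uniqueness and convergence only among laws that integrate an exponential of the Hamiltonian.

The next theorem is the central result of this work.

\begin{thm}\label{th.2}
In Model 1, assume {\rm\textbf{[F2]}}, {\rm\textbf{[G1]}} and {\rm\textbf{[G2]}}.
\begin{enumerate}
\item[]\textbf{Case 1.} If $\OO$ is bounded or $\alpha>2$, the semigroup is uniformly ergodic. Moreover, for each $t>0$ there is $C_t$ such that
\begin{equation}\label{eq.IU}
Q_t(y,A)\le C_t\,\varphi(y)\rho(A)
\end{equation}
for all $y\in\DD$ and Borel $A\subset\DD$. There are also $C,m>0$ such that, for all $t\ge1$, $\nu\in\mathcal P(\DD)$ and Borel $A\subset\DD$,
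\begin{equation}\label{eq.rel}
|\nu P_t(A)-\rho(A)|\le Ce^{-mt}\rho(A).
\end{equation}
\item[]\textbf{Case 2.} If $\OO$ is unbounded, $d\ge2$ and $\alpha\le2$, then $\sup_{y,A}|\delta_yP_t(A)-\rho(A)|$ does not tend to $0$ as $t\to\infty$.
\end{enumerate}
\end{thm}

Property \eqref{eq.IU} is known as intrinsic ultracontractivity.

\subsubsection{Main result for the second model}

\begin{thm}\label{th.3}
In Model 2, assume {\rm\textbf{[J1]}} and {\rm\textbf{[J2]}}. Then the semigroup is uniformly ergodic.
\end{thm}

Neither $\partial\OO$ nor the repulsive singularities are subject to any condition. We do not claim that the growth in \textbf{[J2]} is optimal.

\subsubsection{A general result}
Let $X$ be a conservative process on $\R^k$ with semigroup $(U_t,t\ge0)$. Consider the following conditions.
\begin{enumerate}
\item[]\textbf{[SF]} $U_t$ is strong Feller for $t>0$. For each $\delta>0$, $\PP_y[\sup_{u\le s}|X_u-y|>\delta]\to0$ as $s\to0$, locally uniformly in $y$.
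\item[]\textbf{[Ly]} There are a continuous $\W\ge1$ and a locally bounded Borel $\mathbf h$ on $\R^k$ such that $\W(X_t)e^{-\int_0^t\mathbf h(X_s)ds}$ is a supermartingale under each $\PP_y$, and $(\V-\mathbf h)(y)\to\infty$ as $|y|\to\infty$ in $\DD$.
\end{enumerate}

\begin{thm}\label{th.4}
Assume {\rm\textbf{[SF]}} and {\rm\textbf{[Ly]}}. If $\V$ is admissible on $\DD$ and the semigroup is irreducible, then it is $\W^{1/p}$ compact-ergodic for every $p>1$.
\end{thm}

For the four models of \cite{GLNW}, these hypotheses are assumed or checked there, with $\mathbf h=\mathscr L\W/\W$ and $\mathscr L$ the generator. Their criterion for $\lambda>\inf\V$ follows from $e^{-\lambda t}=\rho(Q_t\one)$, since $Q_t\one$ is continuous and $\rho$ has full support. Theorem \ref{th.4} thus contains \cite[Theorems 1--4]{GLNW}. It drops the continuity of the potential, its blow-up on the singular set, and the nonattainability of that set.

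\subsection{Examples of domains and potentials}\label{sec.ex}
Condition \textbf{[G2]} holds in the following cases.
\begin{enumerate}
\item[-] $\OO$ is bounded and lies locally above the graph of a continuous function, and $\V$ is bounded. For $\V=1$, $\nu P_t$ is the law of the Langevin process conditioned to stay in $\OO$, and $\F$ may be any bounded Borel force.
\item[-] $\OO=\R^d\setminus\{0\}$, $d\ge2$, and near $0$ the potential is comparable to a nonincreasing function of $|x|$, however singular.
\item[-] $\OO$ is a bounded Lipschitz domain, and $\V$ is a repulsive Riesz, logarithmic or Lennard-Jones potential centered at $0\in\partial\OO$. Indeed, the exterior cone at $0$ gives $|x+se|\ge c|x|$ in (i).
\end{enumerate}
For instance, take $\OO=\R^d\setminus\{0\}$ with $d\ge2$, $\V=|x|^{-\beta}+|x|^\alpha$ with $\alpha,\beta>0$, and $\F$ bounded. Then the convergence is uniform exactly when $\alpha>2$.

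\begin{remarks}\rm
Theorem \ref{th.2} fails without a condition on the boundary. Let $d\ge2$, $\F=0$ and $\V=\gamma=1$. In the unit ball, take balls $B_j$ with disjoint closures that accumulate only at a boundary point. Define $\OO$ by removing from the unit ball each sphere $\partial B_j$, except for a small open cap. Let $y_j$ be the state at rest at the center of $B_j$. Points are nonattainable \cite[Lemma 3]{GLNW}. So the cap can be taken so small that reaching it before time $j$ is $j$ times less likely than staying in $B_j$ until time $j$. Then $\delta_{y_j}P_t(B_j\times\R^d)\ge1-1/j$ for $t\le j$, whereas $\rho(B_j\times\R^d)\to0$.
\end{remarks}

\subsection{Related results}\label{sec.RR}
Existence of a q.s.d.\ and non-uniform convergence for kinetic processes are proved in \cite{LRR,GNW,GLNW2}. See \cite{CLRRV} for rough coefficients and \cite{BGNW} for L\'evy noise. Uniform convergence of general absorbed processes is characterized in \cite{CV}.

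The results closest to Theorem \ref{th.2} are one-dimensional. Ramil \cite{Ramil} obtains two-sided density estimates and uniform convergence on $(0,1)\times\R$. Tough \cite[Section 8]{Tough} obtains uniform convergence of the relative density on a bounded interval with a smooth force. Kim and Weidner \cite{KW} recently proved boundary Harnack estimates, concerning the regularity of quotients of solutions, for kinetic Fokker-Planck equations. Our proof uses no information on the boundary behavior of solutions, which is why it tolerates rough data.

For elliptic operators, intrinsic ultracontractivity is classical, and we do not revisit it. The threshold $\alpha=2$ goes back to Davies and Simon \cite{DS}, and rough domains are treated in \cite{Ban,BB}. Its link with uniform convergence, and the role of the bound $Q_t\one\le C\varphi$, are explained in \cite{KP,KS}.

For one symmetric jump particle, bounded sets are treated in \cite{Kul}, and locally Kato potentials in \cite{KL}, where logarithmic growth is the borderline for stable processes. See also \cite{KSz} for the cylindrical fractional Laplacian with radial potentials, and \cite{KRS} for ground state bounds with continuous potentials. The new features of Theorem \ref{th.3} are the singular interactions and the arbitrary killing set, without symmetry.

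Theorem \ref{th.4} is the least novel of our results. It refines the argument of \cite{GLNW}, and it is close to the domination criteria of Villemonais \cite{Vil}.

The proof of Theorem \ref{th.2} pushes all surviving trajectories away from the boundary and the singularities by a deterministic shift. This bounds a \emph{power} of the survival probability by $\varphi$, and an iteration over short time intervals then removes the power. Combining a change of measure with H\"older's inequality is the mechanism behind Wang's Harnack inequalities, see \cite{GW} in the kinetic case. The iteration is in the spirit of the box method \cite{BB} and of the telescoping argument of control theory \cite{Miller}.

\section{Proof of the main results}\label{sec.proof}

We first prove two criteria, one for compact-ergodicity and one for uniform ergodicity. We then apply them to the models.

\subsection{Two general criteria and proof of Theorem \ref{th.4}}

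\subsubsection{A criterion for compact-ergodicity}
We use the following form of \cite[Theorem 4.1]{GNW}. Let $Q$ be a bounded nonnegative Feller kernel on a Polish space, with $Q(y,O)>0$ for all $y$ and all nonempty open $O$. Let $w\ge1$ be continuous with $Qw^p\le Cw^p$ for some $p>1$. Suppose that the spectral radius $\mathsf r$ of $Q$ on $b\mathcal B_w$ exceeds its essential spectral radius. Then there are a probability measure $\rho$ with full support and $\rho(w)<\infty$, and a positive continuous $\varphi\in b\mathcal B_w$ with $\rho(\varphi)=1$, such that $\mathsf r^{-n}Q^n$ converges geometrically in norm to $f\mapsto\rho(f)\varphi$.

Set $S_R=\inf\{s\ge0:|X_s|\le R\}$.

\begin{prop}\label{pr.1}
Assume that the semigroup is irreducible and strong Feller on $\DD$, and that $Q_t\W\le e^{Ct}\W$ for a continuous $\W\ge1$. Assume also:
\begin{enumerate}
\item[]{\rm\textbf{[T1]}} For $t>0$, $\sup_y\QQ^t_y[\W(X_t)\one_{S_R>t}]/\W(y)\to0$ as $R\to\infty$.
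\item[]{\rm\textbf{[T2]}} For $R>0$, $0<s<t$ and Borel sets $A_n\downarrow\emptyset$, $\sup_{|y|\le R,\,r\in[s,t]}Q_r(y,A_n)\to0$.
\end{enumerate}
Then the semigroup is $\W^{1/p}$ compact-ergodic for every $p>1$.
\end{prop}

\begin{proof}
\textbf{Step 1.} We prove compactness. Let $w=\W^{1/p}$, let $K_n\uparrow\DD$ be compact sets, and let $A_n=\DD\setminus K_n$. By Jensen's inequality, $Q_t$ is bounded on $b\mathcal B_w(\DD)$. Split according to whether $S_R>t$. H\"older's inequality and the strong Markov property give
$$\frac{Q_{2t}(w\one_{A_n})(y)}{w(y)}\le e^{Ct}\Big(\frac{\QQ^t_y[\W(X_t)\one_{S_R>t}]}{\W(y)}\Big)^{1/p}+e^{Ct}\sup_{|z|\le R,\,r\in[t,2t]}Q_r(z,A_n)^{1-1/p}.$$
Let $n\to\infty$ and then $R\to\infty$. We find that $Q_t\one_{A_n}\to0$ in operator norm for each $t>0$. Hence $Q_{3t}$ is the norm limit of $Q_t\one_{K_n}Q_{2t}\one_{K_n}$. A product of two strong Feller kernels is continuous in total variation \cite[Chapter 1, \S5]{Revuz}. By Ascoli's theorem $\one_{K_n}Q_{2t}\one_{K_n}$ is compact, and so is $Q_{3t}$.

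\medskip\noindent\textbf{Step 2.} For a closed ball $K\subset\DD$, continuity and irreducibility give $Q_1\one_K\ge c\one_K$. So $Q_1$ has a positive spectral radius $e^{-\lambda}$, and the theorem quoted above provides $\rho$ and $\varphi$. The limit of $e^{\lambda n}Q_n$ commutes with $Q_t$. Therefore $Q_t\varphi=a(t)\varphi$ and $\rho Q_t=a(t)\rho$. The function $a(t)=\rho(Q_t\one)$ is multiplicative and nonincreasing, so $a(t)=e^{-\lambda t}$ and $\lambda\ge\inf\V$. By the semigroup property,
\begin{equation}\label{eq.gap}
\|e^{\lambda t}Q_tf-\rho(f)\varphi\|_w\le Ce^{-mt}\|f\|_w,\qquad t\ge0.
\end{equation}
If $Ce^{-mt}\nu(w)\le\nu(\varphi)/2$, we get \eqref{eq.old} by applying \eqref{eq.gap} to $\one_A$ and $\one$ and dividing. Otherwise \eqref{eq.old} is trivial, with a larger constant. The spectral radius and the uniqueness statements follow from \eqref{eq.gap} and \eqref{eq.old}.
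\end{proof}

\subsubsection{Proof of Theorem \ref{th.4}}
Let $K\subset\DD$ be compact, with a compact neighborhood $K'\subset\DD$. Extend functions by $0$ outside $\DD$. For $|f|\le1$, $y\in K$ and $s<t$,
$$|Q_tf(y)-U_sQ_{t-s}f(y)|\le\PP_y[X\text{ leaves }K'\text{ by time }s]+s\sup_{K'}\V.$$
By \textbf{[SF]}, $Q_tf$ is a locally uniform limit of continuous functions. So $Q_t$ is strong Feller.

By \textbf{[Ly]}, $\QQ^t_y[\W(X_t)e^{\int_0^t(\V-\mathbf h)(X_s)ds}]\le\W(y)$. The function $\V-\mathbf h$ is bounded below on $\DD$ and tends to infinity. This gives $Q_t\W\le e^{Ct}\W$ and \textbf{[T1]}.

For \textbf{[T2]}, the continuous functions $g_n=U_{s/2}\one_{A_n}$ decrease to $0$, locally uniformly by Dini's theorem. Paths are bounded on $[0,t]$, so $G_n(y)=\E_y[\sup_{u\le t}g_n(X_u)]$ decreases to $0$. For $r\in[s,t]$,
$$Q_r\one_{A_n}\le U_{s/2}U_{r-s}g_n\le U_{s/2}G_n.$$
By Dini's theorem again, the last term tends to $0$ uniformly on compact subsets of $\R^k$. Proposition \ref{pr.1} applies.\qed

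\subsubsection{A criterion for uniform ergodicity}
Here the semigroup is assumed to be compact-ergodic. Since $\V\ge1$, $Q_t\one$ is nonincreasing in $t$ and $Q_t\varphi\le\varphi$.

\begin{prop}\label{pr.2}
Suppose that, for some $\kappa>0$ and all large $N$,
\begin{equation}\label{eq.crit}
Q_{N^{-\kappa}}\one\le Ce^{-N}+e^{N\log^8N}\varphi\quad\text{on }\DD.
\end{equation}
Then $Q_t\one\le C_t\varphi$ for every $t>0$, and the semigroup is uniformly ergodic.
\end{prop}

\begin{proof}
Let $N_j=j^{2/\kappa}$ and $T_j=\sum_{i\ge j}i^{-2}$. Apply $Q_{T_{j+1}}$ to \eqref{eq.crit} with $N=N_j$. For large $j$,
$$Q_{T_j}\one\le e^{-N_j/2}Q_{T_{j+1}}\one+e^{N_j\log^8N_j}\varphi.$$
We iterate from a large index $j_0$. The remainder tends to $0$, and therefore
$$Q_{T_{j_0}}\one\le\varphi\sum_{j\ge j_0}\exp\Big(N_j\log^8N_j-\frac12\sum_{j_0\le i<j}N_i\Big).$$
The inner sum is of order $jN_j$, so the series converges. Since $T_{j_0}$ is arbitrarily small, the first claim follows.

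For every $\nu$ we now have $\nu P_1(\varphi)=e^{-\lambda}\nu(\varphi)/\nu(Q_1\one)\ge c$. It remains to apply \eqref{eq.old} to $\nu P_1$, using $\nu P_t=(\nu P_1)P_{t-1}$.
\end{proof}

The next lemma reduces \eqref{eq.crit} to a set that is reached quickly.

\begin{lem}\label{le.tr}
Let $A$ be relatively closed in $\DD$. If $Q_t\one\le\epsilon+\Lambda\varphi$ on $A$, with $\epsilon,\Lambda\ge0$, then for all $y\in\DD$ and $s\ge0$,
$$Q_{s+t}\one(y)\le\QQ^s_y[X\text{ avoids }A\text{ on }[0,s]]+\epsilon+\Lambda\varphi(y).$$
\end{lem}

\begin{proof}
Let $S$ be the entrance time of $A$. On $E=\{S\le s,S<\sigma\}$ we have $Q_{s+t-S}\one(X_S)\le\epsilon+\Lambda\varphi(X_S)$. The claim follows from the strong Markov property at $S$, which also gives
$$\varphi(y)=e^{\lambda s}Q_s\varphi(y)\ge\E_y\big[\one_E\,e^{-\int_0^S\V(X_u)du}\varphi(X_S)\big].\qedhere$$
\end{proof}

\subsection{Preliminary results on the first model and proof of Theorem \ref{th.1}}
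We identify a trajectory with its $\mathcal C^1$ position path. For a path $\eta\in H^2([0,t])$, set
$$I(\eta)=\int_0^t|\eta''+\gamma\eta'|^2ds.$$
For $E\in\mathcal F_t$, let $E+\eta$ be the set of position paths of $E$ translated by $\eta$.

\begin{lem}\label{le.G}
\begin{enumerate}
\item[\textbf{a.}] If $E\in\mathcal F_t$ and $E\subset\{t<\sigma,\int_0^t|\F(x_s)|^2ds\le K\}$, then
$$\PP_y[E]^2\le e^K\PP^0_y[E]\quad\text{and}\quad\PP^0_y[E]^2\le e^K\PP_y[E].$$
\item[\textbf{b.}] If $E\in\mathcal F_t$ and $\eta(0)=\eta'(0)=0$, then $\PP^0_y[E]^2\le e^{I(\eta)}\PP^0_y[E+\eta]$.
\item[\textbf{c.}] Let $S$ be a bounded stopping time and let $G\ge0$ be $\mathcal F_S$-measurable. Suppose that on $\{G>0,S<\sigma\}$ we have $|\F(x_s)|^2\le C_*\V(x_s)$ for $s<S$. Then, for $p>1+C_*/2$,
$$\E_y\big[G\,e^{-\int_0^S\V(x_s)ds}\one_{S<\sigma}\big]\le\E^0_y[G^p]^{1/p}.$$
\end{enumerate}
\end{lem}

\begin{proof}
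Let $Z^{(a)}$ be the density in \eqref{eq.Gir} for the force $a\F$. Then $\E^0_y[Z^{(a)}_S\one_{S<\sigma}]\le1$ and
$$Z_S^a=Z_S^{(a)}\exp\Big(\frac{a(a-1)}2\int_0^S|\F(x_s)|^2ds\Big).$$
In \textbf{a}, the cases $a=2$ and $a=-1$ give $\E^0_y[Z_t^2\one_E]\le e^K$ and $\E^0_y[Z_t^{-1}\one_E]\le e^K$. Both claims follow by the Cauchy-Schwarz inequality.

Adding $\eta$ to the position amounts to adding $\eta'+\gamma\eta$ to $B$. So \textbf{b} is the same computation with the Cameron-Martin density.

In \textbf{c}, the conjugate exponent $a=p/(p-1)$ satisfies $(a-1)C_*\le2$. Hence $(Z_Se^{-\int_0^S\V})^a\le Z_S^{(a)}$ on $\{G>0,S<\sigma\}$, and H\"older's inequality applies.
\end{proof}

\begin{lem}\label{le.tube}
Let $t\le2$ and $\delta>0$. Let $g\in H^2([0,t])$ satisfy $(g(0),g'(0))=y$ and $\overline B(g(s),\delta)\subset\OO$ for all $s$. Then
$$Q_t\big(y,\overline B(g(t),\delta)\times\overline B(g'(t),\delta)\big)\ge c_\delta\exp\Big(-2I(g)-\int_0^t\sup_{\overline B(g(s),\delta)}(\V+|\F|^2)\,ds\Big),$$
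where $c_\delta>0$ depends only on $\delta$, $d$ and $\gamma$.
\end{lem}

\begin{proof}
The mean position $\bar x$ under $\PP^0_y$ solves $\bar x''+\gamma\bar x'=0$. The event $E$ that $|x_s-\bar x_s|\le\delta$ and $|v_s-\bar x'_s|\le\delta$ on $[0,t]$ has $\PP^0_y$-probability bounded below, independently of $y$ and $t\le2$. Apply Lemma \ref{le.G}\textbf{b} with $\eta=g-\bar x$, and then Lemma \ref{le.G}\textbf{a} to $E+\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.1}]
We check the hypotheses of Proposition \ref{pr.1} with $\W=\one$.

\medskip\noindent\textbf{Step 1.} Irreducibility follows from Lemma \ref{le.tube} and the semigroup property, since $\OO$ is connected. The variable $\Xi_s=Z_se^{-\int_0^s\V}\one_{s<\sigma}$ has $\PP^0_y$-mean at most $1$. Since $\F$ and $\V$ are locally bounded, it tends to $1$ in probability as $s\to0$, locally uniformly in $y\in\DD$. For $|f|\le1$, we thus have
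$$|Q_tf(y)-\E^0_y[Q_{t-s}f(X_s)]|\le\E^0_y|\Xi_s-1|\le2\E^0_y(1-\Xi_s)^+\to0$$
locally uniformly. Under $\PP^0_y$, $X_s$ is a nondegenerate Gaussian vector, with mean linear in $y$ and covariance independent of $y$. Hence $Q_tf$ is continuous.

\medskip\noindent\textbf{Step 2.} We prove \textbf{[T1]}. Fix $t,N>0$. Choose $R$ such that $\V\ge2N/t$ on $\OO\setminus\overline B(0,R)$, and $a$ such that $\PP[\sup_{s\le t}|B_s|>a]\le e^{-N}$. Consider a trajectory with
$$t<\sigma,\qquad\int_0^t\V(x_s)ds\le N,\qquad\sup_{s\le t}|B_s|\le a.$$
The other trajectories have $\QQ^t_y$-measure at most $2e^{-N}$. The set $\mathcal T=\{s\le t:|x_s|\le R\}$ has length at least $t/2$. Put
$$h=2a+\sqrt{C_{11R}Nt}+16|\gamma|R,\qquad H=8h+25R/t.$$
Suppose that $|v_s|\ge H$ for all $s\in\mathcal T$. Take $s\in\mathcal T$, $u=|v_s|$, and $s'\le t$ in $J_s=[s,s+8R/u]$. As long as the position stays in $B(0,11R)$ and the speed stays below $2u$, \eqref{eq.kL} gives $|v_{s'}-v_s|\le h\le u/8$. This in turn gives $|x_{s'}|\le10R$. By continuity these bounds hold on all of $J_s\cap[0,t]$.

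It follows that $|x_{s'}|\ge\frac78u(s'-s)-R>R$ once $s'-s\ge3R/u$. So $\mathcal T$ fills at most $3/8$ of $J_s$. We can cover $\mathcal T$ from left to right by finitely many intervals $J_s$ with disjoint interiors. Its length is then at most $\frac38(t+8R/H)<t/2$, a contradiction. Therefore $\QQ^t_y[S_{R+H}>t]\le2e^{-N}$ for every $y$.

\medskip\noindent\textbf{Step 3.} We prove \textbf{[T2]}. Fix $R,s,t$ and $\epsilon>0$, and take $p>1+C_{R+1}/2$. Choose $u\in(0,s/2)$ such that, for $|y|\le R$, the position leaves $B(0,R+1)$ by time $2u$ with $\PP^0_y$-probability at most $\epsilon^p$. The Gaussian laws $\PP^0_y[X_a\in\cdot\,]$, for $|y|\le R$ and $a\in[u,2u]$, are dominated by one finite measure $\mu$.

We use Lemma \ref{le.G}\textbf{c} at the exit time for trajectories that leave the ball, and at time $a$ for the others. For $0\le f\le1$ this gives $Q_af(y)\le\epsilon+\mu(f)^{1/p}$. Take $f=Q_{r-a}\one_{A_n}$ and average over $a\in[u,2u]$. For all $r\in[s,t]$,
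$$Q_r(y,A_n)\le\epsilon+\Big(\frac1u\int_0^t\mu(Q_b\one_{A_n})\,db\Big)^{1/p}.$$
The integral tends to $0$, and $\epsilon$ is arbitrary.
\end{proof}

\subsection{Proof of Theorem \ref{th.2}}
Assume \textbf{[F2]}, \textbf{[G1]} and \textbf{[G2]}. By Theorem \ref{th.1} the semigroup is compact-ergodic. If $\OO$ is bounded, fix $R_1$ with $\OO\subset B(0,R_1)$. Otherwise fix $R_0\ge1$ such that $\{|x|\ge R_0\}\subset\OO$ and the bounds of \textbf{[G1]} hold there, and set $R_1=4R_0$.

\subsubsection{Typical trajectories and lower bounds on $\varphi$}

\begin{lem}\label{le.T}
There is $C_1\ge1$ such that, for all large $N$, all $t\le1$ and all $y=(x,v)\in\DD$, the event
$$T_{N,t}=\Big\{t<\sigma,\ \int_0^t\V(x_s)ds\le N,\ |v_s-v|\le C_1(\sqrt N+|v|)\sqrt{s+N^{-3}}\ \ \forall s\le t\Big\}$$
satisfies $\QQ^t_y[T_{N,t}^c]\le2e^{-N}$. On $T_{N,t}$, the remainder $\xi_s=x_s-x-sv$ satisfies
\begin{equation}\label{eq.xi}
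|\xi_s|\le C_1(\sqrt N+|v|)\,s\sqrt{s+N^{-3}}.
\end{equation}
\end{lem}

\begin{proof}
The event $\{\int_0^t\V>N\}$ has $\QQ^t_y$-measure at most $e^{-N}$. Next,
$$\PP\big[\sup_{s\le u}|B_s|>2\sqrt{dNu}\big]\le2de^{-2N}.$$
Use this for the $O(\log N)$ values $u=2^jN^{-3}\le2$, $j\ge0$. Outside an event of probability $e^{-N}$, we get $|B_s|\le C\sqrt{N(s+N^{-3})}$ for all $s\le1$. When $\int_0^t\V\le N$, \textbf{[F2]} gives
$$|v_s-v|\le|B_s|+\sqrt{C_\F Ns}+|\gamma|s|v|+|\gamma|\int_0^s|v_u-v|du.$$
Gronwall's lemma proves the first claim, and \eqref{eq.xi} follows by integration.
\end{proof}

\begin{lem}\label{le.low}
\begin{enumerate}
\item[\textbf{a.}] If $K\subset\OO$ is compact, then $\varphi(x,v)\ge e^{-C_K(1+|v|^3)}$ on $K\times\R^d$.
\item[\textbf{b.}] Let $\OO$ be unbounded and $\theta\in(0,1]$. If $|x|\ge R_1$, $x\cdot v\ge-|x|^2/\theta$ and $|x|+\theta|v|\le\ell$, then $\varphi(x,v)\ge\exp(-C(\ell^2\theta^{-3}+\theta\ell^\alpha))$.
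\end{enumerate}
\end{lem}

\begin{proof}
We combine Lemma \ref{le.tube} with $\varphi\ge Q_t\varphi$ and with the positive lower bound of $\varphi$ on compact sets. The path $g(s)=x+(s-\frac{s^2}{2\theta})v$ comes to rest at time $\theta$.

For \textbf{a}, take $\delta\le1$ such that the closed $2\delta$-neighborhood of $K$ lies in $\OO$, and $\theta=\delta/(1+|v|)$. Then $|g-x|\le\delta$ and $I(g)\le C|v|^2/\theta$.

For \textbf{b}, we have $g(s)\cdot x/|x|\ge|x|/2\ge2R_0$ on $[0,\theta]$. During $[\theta,2\theta]$, move $g$ radially, from rest to rest, to the sphere of radius $2R_0$. For this use the rescaled profile $\chi(s)=3s^2-2s^3$. Then $2R_0\le|g|\le\ell$, $|g'|\le C\ell/\theta$ and $|g''|\le C\ell/\theta^2$. Take $\delta=1$.
\end{proof}

\subsubsection{Pushing the trajectories away from the boundary}
The set $\partial\OO$ is compact. Cover it by finitely many balls $B(z,r_z/2)$, with $r_z$ given by \textbf{[G2]}. Let $\mathcal Z_1$ and $\mathcal Z_2$ be the centers of type (i) and (ii). The balls centered in $\mathcal Z_2$ are pairwise disjoint, since $B(z,r_z)$ then contains no boundary point other than $z$.

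Let $\mathcal A_M$ be the set of $(x,v)\in\DD$ such that $|x|\le R_1$, $|v|\le M^{1/3}$, and
\begin{equation}\label{eq.A}
|x-z|\ge M^{-3},\qquad(x-z)\cdot v\ge-M^{1/3}|x-z|^2
\end{equation}
whenever $z\in\mathcal Z_2$ and $|x-z|<r_z/2$. This set is relatively closed in $\DD$. The next lemma is the core of the proof.

\begin{lem}\label{le.key}
For large $M$, $Q_{M^{-1/3}}\one\le3e^{-M}+e^{CM\log M}\varphi$ on $\mathcal A_M$.
\end{lem}

\begin{proof}
Let $y=(x,v)\in\mathcal A_M$. If $x$ lies in none of the covering balls, it lies in a fixed compact subset of $\OO$. Lemma \ref{le.low}\textbf{a} then gives $1\le e^{CM}\varphi(y)$, which suffices. So let $x\in B(z,r/2)$, where $r=r_z$.

Fix $c_0\in(0,\frac12]$ with $c_0+12C_1c_0^{3/2}\le r/4$. Put $\theta=c_0M^{-1/3}$ and $T=T_{M,\theta}$. On $T$ we have $|v_s|\le CM^{1/3}$, and \eqref{eq.xi} gives
\begin{equation}\label{eq.xi2}
|\xi_s|\le3C_1M^{-4}\ \text{ if }s\le M^{-3},\qquad|\xi_s|\le3C_1\sqrt M\,s^{3/2}\ \text{ if }s\ge M^{-3}.
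\end{equation}
In particular $|x_s-x|\le c_0+3C_1c_0^{3/2}$ on $[0,\theta]$.

We construct a deterministic path $\eta$, with $\eta(0)=\eta'(0)=0$, having three properties.
\begin{enumerate}
\item[\textbf{1.}] $I(\eta)\le CM\log M$ and $|\eta'|\le CM^{1/3}$.
\item[\textbf{2.}] On $T$, $x_s+\eta(s)\in\OO$ and $\V(x_s+\eta(s))\le C\V(x_s)$ for $s\le\theta$.
\item[\textbf{3.}] On $T$, $x_\theta+\eta(\theta)$ lies in a compact subset of $\OO$ independent of $y$ and $M$.
\end{enumerate}

\noindent\textbf{Step 1.} Let $z\in\mathcal Z_1$, with direction $e$. Take $\eta(s)=r(s/\theta)^2e$. Then $I(\eta)\le C\theta^{-3}\le CM$ and $|\eta'|\le2r/\theta$. Since $x_s\in\OO\cap\overline B(z,3r/4)$, property \textbf{2} is \textbf{[G2]}(i). The endpoint lies in $(\overline\OO\cap\overline B(z,3r/4))+re$, a compact subset of $\OO$.

\medskip\noindent\textbf{Step 2.} Let $z\in\mathcal Z_2$, and take $z$ as the origin. Set $e=x/|x|$ and
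$$\eta(s)=h(s)e,\qquad h(s)=9C_1\sqrt M\,\frac{s^2}{\sqrt{s+M^{-3}}}.$$
We have $|h'(s)|\le C\sqrt{Ms}$ and $|h''(s)|^2\le CM/(s+M^{-3})$, which gives property \textbf{1}. Also $h\le9C_1c_0^{3/2}$, so $|x_s+\eta(s)|\le3r/4$.

By \eqref{eq.A}, $(x+sv)\cdot e\ge|x|/2\ge M^{-3}/2$ on $[0,\theta]$. By \eqref{eq.xi2}, $|\xi_s|\le M^{-3}/2$ if $s\le M^{-3}$, and $|\xi_s|\le h(s)/2$ otherwise. In both cases $x_s\cdot e\ge-h(s)/2$. Hence
$$|x_s+\eta(s)|^2-|x_s|^2=h(s)\big(2x_s\cdot e+h(s)\big)\ge0.$$
Property \textbf{2} now follows from \textbf{[G2]}(ii). Finally $|x_\theta+\eta(\theta)|\ge h(\theta)/2\ge3C_1c_0^{3/2}$, which gives property \textbf{3}.

\medskip\noindent\textbf{Step 3.} On both $T$ and $T+\eta$ we have $\theta<\sigma$ and $\int_0^\theta(\V+|\F|^2)(x_s)ds\le CM$. Apply parts \textbf{a}, \textbf{b} and again \textbf{a} of Lemma \ref{le.G}:
$$\PP_y[T]^8\le e^{CM}\PP^0_y[T]^4\le e^{CM\log M}\PP^0_y[T+\eta]^2\le e^{CM\log M}\PP_y[T+\eta].$$
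On $T+\eta$, Lemma \ref{le.low}\textbf{a} gives $\varphi(X_\theta)\ge e^{-CM}$. Therefore
$$\varphi(y)\ge Q_\theta\varphi(y)\ge e^{-CM}\PP_y[T+\eta].$$
Every $a\ge0$ satisfies $a\le e^{-M}+e^{7M}a^8$. With Lemma \ref{le.T}, we conclude that
$$Q_{M^{-1/3}}\one(y)\le Q_\theta\one(y)\le2e^{-M}+\PP_y[T]\le3e^{-M}+e^{CM\log M}\varphi(y).\qedhere$$
\end{proof}

From now on, $N$ is large and
$$M=N\log^6N,\qquad t_1=N^{-1/3}.$$

\begin{lem}\label{le.hit}
For every $y\in\DD$, $\QQ^{t_1}_y\big[|x_s|\le R_1\text{ and }X_s\notin\mathcal A_M\text{ for all }s\le t_1\big]\le3e^{-N}$.
\end{lem}

\begin{proof}
Let $E$ be the intersection of this event with $T_{N,t_1}$. By Lemma \ref{le.T} it suffices to show $\PP_y[E]\le e^{-N}$. On $E$, \eqref{eq.xi} gives
$$t_1|v|\le2R_1+2C_1+2C_1\sqrt{t_1}\,t_1|v|.$$
So $|v|\le CN^{1/3}$, and then $|v_s|\le CN^{1/3}\le M^{1/3}$ on $[0,t_1]$. The trajectory can thus avoid $\mathcal A_M$ only by violating \eqref{eq.A} at all times. By continuity it stays in a single ball $B(z,r_z/2)$ with $z\in\mathcal Z_2$, and
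$$\frac d{ds}\log|x_s-z|<-M^{1/3}\quad\text{whenever }|x_s-z|\ge M^{-3}.$$
Since $M^{1/3}t_1/2=\frac12\log^2N>3\log M$, we get $|x_s-z|\le M^{-3}$ on $[t_1/2,t_1]$.

Cut this interval into $\lceil N\rceil$ equal pieces, of length $u\ge N^{-4/3}/4$. Under $\PP^0_y$, the law of $x_{s+u}$ given $\mathcal F_s$ is Gaussian with covariance at least $cu^3\,\mathrm{Id}$. It gives mass at most $CM^{-3}u^{-3/2}\le C/N$ to $\overline B(z,M^{-3})$. Summing over $z\in\mathcal Z_2$, we get $\PP^0_y[E]\le(C/N)^N$. By Lemma \ref{le.G}\textbf{a}, $\PP_y[E]^2\le e^{C_\F N}(C/N)^N\le e^{-2N}$.
\end{proof}

\subsubsection{Uniform ergodicity in Case 1}\label{sec.unif}
We prove \eqref{eq.crit}. Write $\Lambda=e^{CM\log M}$, so that $\Lambda\le e^{N\log^8N}$ for large $N$. If $\OO$ is bounded, Lemmas \ref{le.tr}, \ref{le.key} and \ref{le.hit} give $Q_{2t_1}\one\le6e^{-N}+\Lambda\varphi$, as required.

Now let $\OO$ be unbounded and $\alpha>2$. Set
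$$\kappa=\frac{\alpha-2}{3\alpha+2}\in\big(0,\tfrac13\big),\qquad t_2=N^{-\kappa},\qquad\theta_2=\frac{t_2}{\log^2N},\qquad\ell_N=N^{\frac4{3\alpha+2}}.$$
These choices give $\ell_N^2t_2^{-3}=t_2\ell_N^\alpha=N$. For a large constant $a$, consider the subsets of $\DD$
$$\mathcal C=\{|x|+t_2|v|\ge a\ell_N\},\qquad\mathcal E=\{|x|\ge R_1,\ x\cdot v\ge-|x|^2/\theta_2\}.$$

\noindent\textbf{Step 1.} We show that
\begin{equation}\label{eq.good}
Q_{t_2}\one\le3e^{-N}+\Lambda\varphi\quad\text{on }\mathcal G=\mathcal A_M\cup\mathcal C\cup\mathcal E.
\end{equation}
On $\mathcal A_M$ this follows from Lemma \ref{le.key}.

Let $y\in\mathcal C$ and $\ell=|x|+t_2|v|$. At one endpoint of $[0,t_2]$ we have $|x+sv|\ge\ell/3$. So $|x+sv|\ge\ell/6$ on a subinterval of length $t_2/6$. On $T_{N,t_2}$, \eqref{eq.xi} gives $|\xi_s|\le2C_1(\ell_N+\sqrt{t_2}\,\ell)\le\ell/12$ when $a$ and $N$ are large. By \textbf{[G1]},
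$$\int_0^{t_2}\V(x_s)ds\ge c\,t_2\ell^\alpha\ge c\,a^\alpha N,$$
with $c$ independent of $a$. We fix $a$ so large that $ca^\alpha>1$. Then $T_{N,t_2}$ is empty, and $Q_{t_2}\one(y)\le2e^{-N}$.

On $\mathcal E\setminus\mathcal C$, Lemma \ref{le.low}\textbf{b} with $\theta=\theta_2$ and $\ell=a\ell_N$ gives $\varphi\ge e^{-CM}$. This proves \eqref{eq.good}.

\medskip\noindent\textbf{Step 2.} A trajectory that leaves $\overline B(0,R_1)$ does so at a time when $|x_s|=R_1$ and $x_s\cdot v_s\ge0$. It then lies in $\mathcal E$. By Lemmas \ref{le.hit} and \ref{le.tr}, and since $t_1\le t_2$,
$$Q_{2t_2}\one\le6e^{-N}+\Lambda\varphi\quad\text{on }\mathcal G'=\mathcal G\cup\{|x|\le R_1\}.$$
A trajectory in $\DD$ that avoids $\mathcal G'$ on $[0,t_2]$ satisfies $R_1<|x_s|<a\ell_N$ and $\frac d{ds}\log|x_s|<-1/\theta_2$. This is impossible, because $t_2/\theta_2=\log^2N>\log(a\ell_N)$. By Lemma \ref{le.tr}, $Q_{3t_2}\one\le6e^{-N}+\Lambda\varphi$ on all of $\DD$.

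Thus \eqref{eq.crit} holds with exponent $\kappa/2$. In both the bounded and the unbounded case, Proposition \ref{pr.2} gives uniform ergodicity and
\begin{equation}\label{eq.GSD}
Q_t\one\le C_t\varphi,\qquad t>0.
\end{equation}

\subsubsection{Proof of \eqref{eq.IU} and \eqref{eq.rel}}
Let $\widehat Q_t$ be the semigroup with $\gamma$ replaced by $-\gamma$. It satisfies the same hypotheses. Denote its q.s.d.\ and its principal eigenfunction by $\widehat\rho$ and $\widehat\varphi$. With $\iota(x,v)=(x,-v)$, set
$$Q^*_tf=e^{\gamma td}\,\big(\widehat Q_t(f\circ\iota)\big)\circ\iota.$$

\noindent\textbf{Step 1.} We claim that, for $f,g\ge0$,
\begin{equation}\label{eq.dual}
\int_\DD f\,Q_tg\,dy=\int_\DD g\,Q^*_tf\,dy.
\end{equation}
This duality is classical for smooth forces. Here is a proof for Borel forces. Let $\Pi$ be the $\sigma$-finite law of \eqref{eq.kL} on $[0,t]$ with $\F=0$, $\gamma=0$ and Lebesgue initial measure on $\R^{2d}$. It is invariant under the reversal $(x_s,v_s)\mapsto(x_{t-s},-v_{t-s})$. On $\{t<\sigma\}$, the logarithm of the Girsanov density of \eqref{eq.kL} with respect to $\Pi$ is
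$$\Phi_\gamma=\int_0^t\F(x_s)\cdot dv_s-\frac\gamma2\big(|v_t|^2-|v_0|^2-td\big)-\frac12\int_0^t|\F(x_s)-\gamma v_s|^2ds.$$
The first integral is invariant under reversal. For smooth $\F$ this follows by integration by parts. In general we localize to a bounded $\F$ with compact support, and approximate it boundedly and almost everywhere by smooth fields. Since $x_s$ has a density, the integrals converge in $L^2$ for each starting point, and $\Pi$-a.e.\ along a subsequence.

Consequently, $\Phi_\gamma$ equals $\gamma td$ plus the value of $\Phi_{-\gamma}$ on the reversed path. Since $e^{-\int_0^t\V}\one_{t<\sigma}$ is also invariant, \eqref{eq.dual} follows.

\medskip\noindent\textbf{Step 2.} In \eqref{eq.dual}, take $f,g\ge0$ continuous, nonzero and compactly supported. Let $t\to\infty$ and use \eqref{eq.gap} for $Q$ and $\widehat Q$. The two exponential rates must agree, and
$$\rho(g)\int f\varphi\,dy=\widehat\rho(f\circ\iota)\int g\,(\widehat\varphi\circ\iota)\,dy.$$
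So $\rho$ has a density proportional to $\widehat\varphi\circ\iota$. By \eqref{eq.dual} and by \eqref{eq.GSD} for $\widehat Q$,
\begin{equation}\label{eq.L1}
\int Q_t|g|\,dy=\int|g|\,Q^*_t\one\,dy\le C_t\,\rho(|g|).
\end{equation}

Fix an integer $p>1+C_\F/2$. The density of $X_t$ under $\PP^0_y$ is bounded uniformly in $y$. So Lemma \ref{le.G}\textbf{c} gives $\sup|Q_tg|\le C_t\|g\|_{L^p(dy)}$, and likewise for $Q^*_t$. By duality, $Q_t$ maps $L^1$ to $L^{p/(p-1)}$. By the Riesz-Thorin theorem it maps $L^{p/k}$ to $L^{p/(k-1)}$ for $k=1,\dots,p$. Composing these bounds gives $\sup|Q_{pt}g|\le C_t\|g\|_{L^1(dy)}$. With \eqref{eq.L1}, we obtain
\begin{equation}\label{eq.ultra}
\sup|Q_tg|\le C_t\,\rho(|g|),\qquad t>0.
\end{equation}

\noindent\textbf{Step 3.} Write $Q_t=Q_{t/2}Q_{t/2}$. Then \eqref{eq.GSD} and \eqref{eq.ultra} give \eqref{eq.IU}.

Now let $t\ge1$ and $g=\one_A-\rho(A)$, so that $\rho(Q_{1/2}g)=0$ and $\rho(|g|)\le2\rho(A)$. Write $Q_t=Q_{1/2}Q_{t-1}Q_{1/2}$ and use \eqref{eq.GSD}, \eqref{eq.gap} and \eqref{eq.ultra} in turn. This gives
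$$e^{\lambda t}|Q_tg|\le Ce^{-mt}\rho(A)\,\varphi.$$
On the other hand, $e^{\lambda t}\nu(Q_t\one)\ge\nu(\varphi)/\sup\varphi$. Since $\nu P_t(A)-\rho(A)=\nu(Q_tg)/\nu(Q_t\one)$, we obtain \eqref{eq.rel}.

\subsubsection{Proof of Case 2}
Let $\OO$ be unbounded, $d\ge2$ and $\alpha\le2$. Define a conservative Markov process by
$$\PP^\varphi_y[E]=e^{\lambda t}\,\QQ^t_y[\varphi(X_t)\one_E]/\varphi(y),\qquad E\in\mathcal F_t.$$
Then $\PP^\varphi_y[X_t\in K]=\delta_yP_t(\varphi\one_K)/\delta_yP_t(\varphi)$. Suppose that $\delta_yP_t\to\rho$ in total variation, uniformly in $y$. Then there are a time $t_0$ and a compact set $K$ such that
\begin{equation}\label{eq.abs}
\inf_{y\in\DD}\PP^\varphi_y[X_{t_0}\in K]\ge1/2.
\end{equation}
We shall contradict this. For $b\in(0,1)$, set $\Gamma_b=\{y\in\DD:|x|\ge b|y|\}$.

\medskip\noindent\textbf{Step 1.} There is $C_2\ge1$, independent of $b$, such that $\varphi(y)\ge e^{-C_2|y|^2}$ for $y\in\Gamma_b$ with $|y|\ge8R_0/b^2$.

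Indeed, since $d\ge2$, there is a unit vector $e$ with $e\cdot v=0$ and $e\cdot x\ge0$. On $[0,1]$ put
$$g(s)=g_0(s)+|y|\chi(s)e,\qquad g_0(s)=x+(s-s^2/2)v,\qquad\chi(s)=3s^2-2s^3.$$
Since $g_0\cdot e\ge0$,
$$|g(s)|\ge\max\big(|g_0(s)|,|y|\chi(s)\big)\ge|y|\max(b-s,s^2)\ge b^2|y|/4\ge2R_0.$$
We have $g'(1)=0$. On $[1,2]$, move radially to the sphere of radius $2R_0$, as in Lemma \ref{le.low}. Then $|g|+|g'|+|g''|\le C|y|$. Lemma \ref{le.tube} with $\delta=1$ proves the claim, because $\alpha\le2$.

\medskip\noindent\textbf{Step 2.} Fix $\tau\in(0,\frac1{10}]$ with $C_1(\sqrt{2C_2}+1)\sqrt{3\tau}\le\frac1{10}$, and set $b=\tau/10$. Let $y\in\Gamma_b$ be large, and take $N=2C_2|y|^2$. By Step 1 and Lemma \ref{le.T},
$$\PP^\varphi_y[T_{N,2\tau}^c]\le Ce^{-C_2|y|^2}.$$
On $T_{N,2\tau}$ we have $|v_s-v|\le|y|/10$ and $|x_s-x|\le|y|/4$. Thus $|y|/2\le|X_s|\le2|y|$ for $s\le2\tau$.

If $|x|\ge|y|/2$, then $|x_\tau|\ge|y|/4$. Otherwise $|v|\ge|y|/2$, and $|x_{2\tau}-x_\tau|\ge2\tau|y|/5$. In both cases $\max(|x_\tau|,|x_{2\tau}|)\ge\tau|y|/5$. So $X_\tau$ or $X_{2\tau}$ lies in $\Gamma_b$.

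We restart at the first of these two times at which this happens, and repeat the argument $k=\lceil t_0/\tau\rceil$ times. Take $y=(x,0)$ and let $|x|\to\infty$. With $\PP^\varphi_y$-probability tending to $1$, we have $|X_s|\ge2^{-k}|x|$ on $[0,t_0]$. This contradicts \eqref{eq.abs}, and Theorem \ref{th.2} is proved.\qed

\subsection{Proof of Theorem \ref{th.3}}
Here added jumps play the role of the shift $\eta$. By \textbf{[J1]} we can write $X_s=\mathsf x+\widetilde L_s+Y_s$. The components of $Y$ are independent compound Poisson processes with jump intensity $j(z)dz$, and $\widetilde L$ is an independent L\'evy process. For $r,\theta>0$ and $\mathsf a\in(\R^d)^n$, consider the independent events
\begin{align*}
H&=\{|\widetilde L^i_s|\le r\text{ for all }i\text{ and all }s\le\theta\},\\
J&=\{\text{each }Y^i\text{ jumps exactly once in }[0,\theta],\text{ by a vector of }B(a_i-x_i,r)\}.
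\end{align*}
Removing the large jumps of $\widetilde L$ and using Doob's inequality gives $\PP[H^c]\le C_r\theta$ for $\theta\le1$. On $H\cap J$, particle $i$ lies in $\overline B(x_i,r)$ before the jump of $Y^i$, and in $\overline B(a_i,2r)$ from then until time $\theta$.

\medskip\noindent\textbf{Step 1.} We prove compact-ergodicity. Let $\mathsf x\in\DD$ and let $O\subset\DD$ be nonempty and open. Choose $\mathsf a\in O$ and $r>0$ such that the $2n$ balls $\overline B(x_i,3r)$, $\overline B(a_i,3r)$ are disjoint subsets of $\OO$, and $\prod_i\overline B(a_i,2r)\subset O$.

For all small $\theta$, events of the form $H\cap J$ show that $Q_\theta$ leads with positive mass from any point of $\prod_i\overline B(x_i,2r)$ into $\prod_i\overline B(a_i,2r)$, and conversely. Using an odd number of such steps, we get $Q_t(\mathsf x,O)>0$ for every $t>0$. A L\'evy process with densities satisfies \textbf{[SF]}, and \textbf{[J2]} gives \textbf{[Ly]} with $\W=\one$ and $\mathbf h=0$. So Theorem \ref{th.4} applies.

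\medskip\noindent\textbf{Step 2.} We prove \eqref{eq.crit}. Fix $2n$ disjoint balls $\overline B(a_k,5r)\subset\OO$. Let $\theta=e^{-N}$ and
$$\mathsf x\in A=\{\mathsf x\in\DD:\max_i|x_i|\le e^N\}.$$
At least $n$ of the balls contain no $x_i$. We label their centers $a_1,\dots,a_n$. Put
$$\mathsf m=\E\Big[\one_H\,\one_{\{\mathsf x+\widetilde L_s\in\DD\ \forall s\le\theta\}}\,e^{-\int_0^\theta\U(\mathsf x+\widetilde L_s)ds}\Big].$$
The process $Y$ jumps before time $\theta$ with probability at most $C\theta$. Hence $Q_\theta\one(\mathsf x)\le C\theta+\mathsf m$.

On $H\cap J$, a particle that has made its jump lies in a fixed compact subset of $\OO$, at distance at least $2r$ from all the others. The remaining particles follow $\mathsf x+\widetilde L$. All terms of $\U$ are nonnegative. So whenever $\mathsf x+\widetilde L_s\in\DD$, we have
$$X_s\in\DD\quad\text{and}\quad\U(X_s)\le\U(\mathsf x+\widetilde L_s)+C.$$
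Moreover, $X_\theta$ lies in a fixed compact subset of $\DD$. Therefore
$$\varphi(\mathsf x)\ge Q_\theta\varphi(\mathsf x)\ge c\,\PP[J]\,\mathsf m\ge c\,(\theta e^{-qN})^n\,\mathsf m.$$
This shows that $Q_\theta\one\le Ce^{-N}+e^{CN}\varphi$ on $A$.

Outside $A$, \textbf{[J2]} gives $\U\ge cN^{1+\epsilon}$. With $s=N^{-\epsilon}/c$, the trajectories that avoid $A$ on $[0,s]$ thus have $\QQ^s_{\mathsf x}$-measure at most $e^{-N}$, for every $\mathsf x\in\DD$. By Lemma \ref{le.tr}, \eqref{eq.crit} holds with $\kappa=\epsilon/2$. Proposition \ref{pr.2} concludes the proof.\qed

\end{document}
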